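\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\lex}{<_{lex}}

\title[Antichain trees in valued fields]{On antichain trees in valued fields of positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the field $\BF_p((t))$ has the antichain tree property (ATP). Hence it belongs to none of the classes NBTP, NCTP and NATP, which were introduced as common extensions of NTP$_2$ and NSOP$_1$. More generally, every nontrivially valued NATP field of characteristic $p$ is dense in its perfect hull, and every NCTP field of characteristic $p$ with a nontrivial henselian valuation has only finitely many Artin--Schreier extensions. Both conclusions were known under the stronger hypothesis NTP$_2$.

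As applications, we prove that a complete rank one NATP valued field of residue characteristic $p$ is either perfectoid or discretely valued of characteristic $0$, that the valued field $\BQ_p^{\rm ab}$ has the comb tree property, and that the AKE-style principle for NCTP and NBTP fails for tame fields.
\end{abstract}

\maketitle

\section{Introduction}

Since Kaplan, Scanlon and Wagner \cite{KSW} proved that infinite NIP fields are Artin--Schreier closed, Artin--Schreier extensions have been the main obstruction to model theoretic tameness in characteristic $p$. Chernikov, Kaplan and Simon \cite{CKS} showed that an NTP$_2$ field has only finitely many such extensions, and concluded that $\BF_p((t))$ has TP$_2$. Kuhlmann \cite{Kuh} deduced that nontrivially valued NTP$_2$ fields of characteristic $p$ are dense in their perfect hulls. Boissonneau \cite{Boi} gave explicit witnesses of TP$_2$ and IP$_n$, and carried them over to mixed characteristic. For recent work on NTP$_2$ in this setting, see \cite{AB}.

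Meanwhile, several dividing lines weaker than both NTP$_2$ and NSOP$_1$ have appeared. We recall two of them, due to Ahn and Kim \cite{AK} and to Mutchnik \cite{Mut}. The second is stated as in Hanson's paper \cite{Han1}.

\begin{dfn}\label{dfn:trees}
Let $\varphi(x;y)$ be a formula.
\begin{enumerate}
\item[(i)] $\varphi$ has the {\it antichain tree property} (ATP) if for some parameters $(b_\sigma)_{\sigma\in2^{<\omega}}$, the set $\{\varphi(x;b_\sigma):\sigma\in X\}$ is consistent exactly when $X$ is an antichain.
\item[(ii)] An antichain $X\subseteq 2^{<\omega}$ is a {\it right-comb} if, whenever some element of $X$ extends $\tau^\frown1$, at most one element of $X$ extends $\tau^\frown0$. The formula $\varphi$ has the {\it comb tree property} (CTP) if for some $k<\omega$ and some $(b_\sigma)_{\sigma\in2^{<\omega}}$, the set $\{\varphi(x;b_\sigma):\sigma\in X\}$ is consistent when $X$ is a right-comb and $k$-inconsistent when $X$ is a path.
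\end{enumerate}
A theory is NATP (NCTP) if none of its formulas has ATP (CTP).
\end{dfn}

Together with the class NBTP of Kruckman and Ramsey \cite{KrR}, these classes are related as follows (see \cite{Han1,KrR}).

\begin{center}
\begin{tikzcd}
{\rm NIP}\arrow{r} & {\rm NTP}_2\arrow{r} & {\rm NBTP}\arrow{r} & {\rm NCTP}\arrow{r} & {\rm NATP}\\
{\rm stable}\arrow{u}\arrow{r} & {\rm simple}\arrow{u}\arrow{r} & {\rm NSOP}_1\arrow{u} & &
\end{tikzcd}
\end{center}

Ahn, Kim and Lee \cite[Subsection 4.3]{AKL} proved that a henselian valued field of residue characteristic $0$ is NATP if and only if its residue field is. Thus NATP contains natural valued fields with TP$_2$, and one is led to ask whether it contains $\BF_p((t))$. The results for NTP$_2$ do not decide this. Indeed the theorem of \cite{CKS} is false for NATP, since $\omega$-free PAC fields of characteristic $p$ are NSOP$_1$ and have infinitely many Artin--Schreier extensions. To our knowledge the question has remained open, for each of the three classes. We answer it by the following theorem, in which $\wp(z)=z^p-z$ and $\fm$ is the maximal ideal of the valuation ring.

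\begin{thm}\label{thm:main}
Let $(K,v)$ be a nontrivially valued field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] If $K^p$ is not dense in $K$, then $(K,v)$ has ATP.
\item[(ii)] If the group $K/(\wp(K)+\fm)$ is infinite, then $(K,v)$ has CTP.
\end{enumerate}
If $v$ is henselian, then both conclusions hold for $K$ in the ring language. In particular, the field $\BF_p((t))$ has ATP.
\end{thm}

The paper has two parts. Section \ref{sec:comb} is combinatorial. There we solve systems of congruences $\alpha_ix\equiv d_i$ modulo $\wp(K)+\fm$ with control on the value of $x$, and use the solutions to build trees. Section \ref{sec:ex} contains the applications: Laurent series fields, fields of mixed characteristic, and examples of CTP, among them a tame field whose residue field and value group are both NBTP.

\begin{rmk}
Our construction has a parallel in \cite[Subsection 3.1]{AKL}, where an antichain tree is generated by two operations: putting two independent copies side by side, and adding a node which conflicts with everything built so far. In \cite{AKL} each operation leads to a collapse lemma. Here each is performed by one element of the field, of much smaller value than those chosen before. A high power of $p$ as exponent makes an element suitable for the first operation, and an element far from $\wp(K)$ performs the second. The cosets of the groups $a\wp(K)$ are those used for IP and TP$_2$ in \cite{KSW,CKS,Boi}. What is new is that we confine $x$ to a ball. Then $ax$ and $a'x$ are close whenever $a$ and $a'$ are, and this produces the inconsistencies.
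\end{rmk}

\section{Preliminaries and notations}

\begin{nota}
Let $\sigma,\tau\in2^{<\omega}$. We write $\sigma\tri\tau$ if $\sigma$ is an initial segment of $\tau$, and $\sigma\lhd\tau$ if it is a proper one. The longest common initial segment is $\sigma\wedge\tau$, the length of $\sigma$ is $l(\sigma)$, and $\lex$ is the lexicographic order. We abbreviate $\sigma^\frown i$ to $\sigma i$.
\end{nota}

It costs nothing to treat a larger family of patterns than antichain trees. This family was connected with Kim's lemma by Hanson \cite{Han2}.

\begin{dfn}
\begin{enumerate}
\item[(i)] The {\it cographs} are the finite graphs obtained from single vertices by disjoint unions and joins. The join of two graphs is their disjoint union with all edges between them added.
\item[(ii)] A formula $\varphi(x;y)$ {\it realizes} a finite graph $G$ if there are parameters $(b_\eta)_{\eta\in G}$ such that, for nonempty $S\subseteq G$, the set $\{\varphi(x;b_\eta):\eta\in S\}$ is consistent exactly when $S$ contains no edge.
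\end{enumerate}
\end{dfn}

\begin{rmk}\label{rmk:cotree}
By recording its construction, we can present every cograph as follows. There is a finite set $T\subseteq2^{<\omega}$, closed under initial segments, in which every node is a leaf or has both immediate successors. The nodes which are not leaves are divided into a set $F$ of {\it union nodes} and a set $J$ of {\it join nodes}. The vertices of the graph are the leaves, and distinct leaves $\eta,\nu$ are adjacent if and only if $\eta\wedge\nu\in J$.
\end{rmk}

\begin{rmk}\label{rmk:cographATP}
The comparability graph of $2^{<n+1}$ is the join of one vertex with the disjoint union of two copies of the comparability graph of $2^{<n}$. So all these graphs are cographs. By compactness, a formula which realizes every cograph has ATP.
\end{rmk}

\begin{nota}
For a valued field $(K,v)$, we write $\Gamma$, $\CO$, $\fm$ and $Kv$ for the value group, the valuation ring, its maximal ideal and the residue field. For $\gamma\in\Gamma$, let $B_\gamma=\{x\in K:v(x)\geq\gamma\}$. Suppose that $K$ has characteristic $p>0$.
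\begin{enumerate}
\item[(i)] $K^{p^m}$ is the subfield of $p^m$-th powers.
\item[(ii)] $W=\wp(K)+\fm$. This is an additive subgroup of $K$.
\item[(iii)] $a\approx b$ means $a-b\in W$. Note that $a^{p^m}\approx a$ for all $a$ and $m$.
\end{enumerate}
\end{nota}

\begin{fact}\label{fact:AS}
Let $K$ have characteristic $p>0$.
\begin{enumerate}
\item[(i)] $K$ has finitely many Artin--Schreier extensions if and only if $K/\wp(K)$ is finite.
\item[(ii)] If $v$ is a henselian valuation on $K$, then $\fm\subseteq\wp(K)$, and so $W=\wp(K)$.
\end{enumerate}
\end{fact}

The first item is Artin--Schreier theory, and the second is Hensel's lemma applied to $Z^p-Z-\mu$ for $\mu\in\fm$.

\section{Combinatorial properties of Artin--Schreier cosets}\label{sec:comb}

Until Subsection \ref{subsec:transfer}, $(K,v)$ is a nontrivially valued field of characteristic $p>0$. We fix a nonzero $\pi\in\fm$ and a set $U$ with
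\[
\pi\CO\subseteq U\subseteq\CO,
\]
and we consider the relation
\[
\varphi(x;y,a,c):\qquad x\in yU\ \wedge\ ax\approx c .
\]
For $U=\CO$ it is definable in the language of valued fields. Other choices of $U$ are needed only for the ring language.

\subsection{Interpolation}

The groups $\alpha^{-1}\wp(K)$ are known to behave independently when the $\alpha$'s are suitable $p^m$-th powers; this underlies \cite{KSW,CKS,Boi}. We need a version which also bounds the value of the solution.

\begin{lemma}\label{lem:interpolation}
Let $\alpha_1,\dots,\alpha_m\in K^{p^m}$ be nonzero and let $d_1,\dots,d_m\in K$. Assume that
\begin{enumerate}
\item[(a)] $v(\alpha_1)<0$, and $v(\alpha_{i+1})<2v(\alpha_i)$ for $1\leq i<m$,
\item[(b)] $2p^mv(d_i)\geq v(\alpha_i)$ for $1\leq i\leq m$.
\end{enumerate}
Then there is $x\in K$ such that $2v(x)\geq-v(\alpha_1)$ and $\alpha_ix\approx d_i$ for all $i$.
\end{lemma}

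\begin{proof}
Starting with $x_0=0$, we construct $x_i\in K^{p^{m-i}}$ for $i\leq m$ such that $2v(x_i)\geq-v(\alpha_1)$ and $\alpha_jx_i\approx d_j$ for all $j\leq i$. Then $x=x_m$ is as required.

Suppose $x_{i-1}$ is given. Since $\alpha_ix_{i-1}\in K^{p^{m-i+1}}$, there is $z\in K^{p^{m-i}}$ with $z^p=\alpha_ix_{i-1}$. Put
\[
\xi=\frac{d_i^{\,p^{m-i}}-z}{\alpha_i},\qquad x_i=x_{i-1}+\xi .
\]
Then $x_i\in K^{p^{m-i}}$, and $\alpha_ix_i=z^p-z+d_i^{\,p^{m-i}}\approx d_i$.

Now we estimate $\xi$. As $x_{i-1}\in\CO$, we have $pv(z)\geq v(\alpha_i)$. Since $v(\alpha_i)<0$ and $p\geq2$, this gives $2v(z)\geq v(\alpha_i)$. In the same way, (b) gives $2v(d_i^{\,p^{m-i}})\geq v(\alpha_i)$. Therefore
\[
2v(\xi)\geq v(\alpha_i)-2v(\alpha_i)=-v(\alpha_i)\geq-v(\alpha_1),
\]
and so $2v(x_i)\geq-v(\alpha_1)$. Finally let $j<i$. By (a),
\[
2v(\alpha_j\xi)\geq2v(\alpha_j)-v(\alpha_i)>0 .
\]
Thus $\alpha_j\xi\in\fm$, and $\alpha_jx_i\approx\alpha_jx_{i-1}\approx d_j$.
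\end{proof}

\subsection{Obtaining an antichain tree}

Lemma \ref{lem:interpolation} will take care of the union nodes. For the join nodes we need elements far from $\wp(K)$. We get them by scaling one element which is far from $K^p$, as is usual in the study of Artin--Schreier extensions of valued fields ({\it cf.} \cite{Kuh}).

\begin{lemma}\label{lem:far}
If $K^p$ is not dense in $K$, then $W+B_\gamma\neq K$ for every $\gamma\leq0$.
\end{lemma}

\begin{proof}
Choose $b\in K$ and $\delta\in\Gamma$ such that $v(b-z^p)\leq\delta$ for all $z\in K$. In particular $b\neq0$. Since $\Gamma$ is nontrivial, we can take $u\neq0$ with $v(u)$ so small that
\[
v(b)+pv(u)\leq\gamma,\qquad \gamma-pv(u)>\delta,\qquad v(b)-(p^2-p)v(u)>p\delta .
\]
We claim that $bu^p\notin W+B_\gamma$. Otherwise, as $\fm\subseteq B_\gamma$, we can write $bu^p=z^p-z+r$ with $r\in B_\gamma$. By the first inequality, $v(z^p-z)\geq v(b)+pv(u)$. It follows that
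\[
pv(z)\geq v(b)+pv(u),
\]
because $pv(z)=v(z^p-z)$ if $v(z)<0$, while the right-hand side is at most $0$. Now the third inequality gives $v(z/u^p)>\delta$, and the second gives $v(r/u^p)>\delta$. Hence $b-(z/u)^p=(r-z)/u^p$ has value greater than $\delta$, contrary to the choice of $b$.
\end{proof}

\begin{thm}\label{thm:cograph}
If $K^p$ is not dense in $K$, then $\varphi(x;1,a,c)$ realizes every cograph in $K$.
\end{thm}

\begin{proof}
Let $T$, $F$ and $J$ present a cograph as in Remark \ref{rmk:cotree}, and let $*$ be a new symbol. Enumerate $F\cup J\cup\{*\}$ as $s_1,\dots,s_r$ so that $s_r=*$ and every node comes after its proper extensions.

Put $\gamma_0=-v(\pi)$. For $i=1,\dots,r$ we choose one element of $K$ as follows.
\begin{enumerate}
\item[(i)] If $s_i\in J$, take $\beta_{s_i}\notin W+B_{\gamma_{i-1}}$, using Lemma \ref{lem:far}.
\item[(ii)] If $s_i\in F\cup\{*\}$, take a nonzero $\alpha_{s_i}\in K^{p^r}$ with $v(\alpha_{s_i})<2p^r\gamma_{i-1}$.
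\end{enumerate}
Let $\gamma_i$ be the value of the element just chosen. In both cases $\gamma_i<\gamma_{i-1}$. So all elements chosen before step $i$ lie in $B_{\gamma_{i-1}}$. For each leaf $\eta$, define
\[
a_\eta=\alpha_*+\sum_{\sigma\in F,\ \sigma1\tri\eta}\alpha_\sigma,\qquad
c_\eta=\sum_{\sigma\in J,\ \sigma1\tri\eta}\beta_\sigma .
\]

First we show that adjacent leaves $\eta,\nu$ give an inconsistent pair. Let $\eta\wedge\nu=s_i\in J$. In the differences $a_\eta-a_\nu$ and $c_\eta-c_\nu$, the term $\alpha_*$ and the terms indexed by proper initial segments of $s_i$ cancel. Apart from $\pm\beta_{s_i}$, the remaining terms are indexed by proper extensions of $s_i$. Thus
\[
a_\eta-a_\nu\in B_{\gamma_{i-1}},\qquad c_\eta-c_\nu\in\pm\beta_{s_i}+B_{\gamma_{i-1}} .
\]
Suppose that $x\in U$ satisfies $a_\eta x\approx c_\eta$ and $a_\nu x\approx c_\nu$. Since $x\in\CO$, we get $c_\eta-c_\nu\in W+B_{\gamma_{i-1}}$. Then $\beta_{s_i}\in W+B_{\gamma_{i-1}}$, which contradicts (i).

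Next let $S$ be a nonempty set of pairwise non-adjacent leaves. If $\sigma\in T$ has an extension in $S$, let $\lambda(\sigma)$ be the $\lex$-least such extension. Put $d_*=c_{\lambda(\emptyset)}$, and for $\sigma\in F$ put
\[
d_\sigma=\begin{cases}c_{\lambda(\sigma1)}-c_{\lambda(\sigma)}&\text{if $\sigma1$ has an extension in $S$,}\\0&\text{otherwise.}\end{cases}
\]
The leaves $\lambda(\sigma1)$ and $\lambda(\sigma)$ both extend $\sigma$, and $\sigma\notin J$. So $d_\sigma$ involves only terms $\beta_\tau$ with $\sigma\lhd\tau$. Hence $d_{s_i}\in B_{\gamma_{i-1}}$ for every $s_i\in F$, and the same is clear for $s_r=*$.

There are at most $r$ elements $\alpha_s$. By (ii), when they are listed in the order of their choice, they and the $d_s$ satisfy the assumptions of Lemma \ref{lem:interpolation}. We obtain $x$ with
\[
2v(x)>-2p^r\gamma_0\geq2v(\pi),\qquad \alpha_sx\approx d_s\quad(s\in F\cup\{*\}).
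\]
In particular $x\in\pi\CO\subseteq U$.

It remains to check that $a_\eta x\approx c_\eta$ for $\eta\in S$. We follow $c_{\lambda(\sigma)}$ as $\sigma$ moves from the root to $\eta$.
\begin{itemize}
\item If $\sigma0\tri\eta$, then $\lambda(\sigma0)=\lambda(\sigma)$.
\item If $\sigma1\tri\eta$ and $\sigma\in J$, then no element of $S$ extends $\sigma0$, as it would be adjacent to $\eta$. So $\lambda(\sigma1)=\lambda(\sigma)$.
\item If $\sigma1\tri\eta$ and $\sigma\in F$, then $c_{\lambda(\sigma1)}=c_{\lambda(\sigma)}+d_\sigma$.
\end{itemize}
Since $\lambda(\eta)=\eta$, we conclude that
\[
c_\eta=d_*+\sum_{\sigma\in F,\ \sigma1\tri\eta}d_\sigma\approx a_\eta x .\qedhere
\]
\end{proof}

\subsection{Obtaining a comb tree}

When $K$ is perfect, the elements $\beta_\sigma$ are not available. We can still separate the levels of a tree by distinct classes of $K/W$, provided that the ball containing $x$ varies with the node. All members of a consistent set must then be satisfied in the smallest of their balls, and this is why we obtain combs in place of antichains.

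\begin{thm}\label{thm:comb}
Suppose that $K/W$ is infinite, and let $n\geq1$. Then there are $y_\sigma\in K^\times$ and $a_\sigma,c_\sigma\in K$ for $\sigma\in2^{<n}$ such that the set $\{\varphi(x;y_\sigma,a_\sigma,c_\sigma):\sigma\in X\}$
\begin{enumerate}
\item[(i)] has no solution in $K$ if $X$ consists of two distinct comparable nodes,
\item[(ii)] has a solution in $K$ if $X$ is a right-comb.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $e_0,\dots,e_{n-1}\in K$ in distinct classes modulo $W$. Say that $\sigma$ {\it precedes} $\tau$ if $\tau\lhd\sigma$, or if $\sigma$ and $\tau$ are incomparable and $\sigma\lex\tau$. This is a linear order on $2^{<n}$. Enumerate $2^{<n}$ in this order as $s_1,\dots,s_{r-1}$, and add a last symbol $s_r=*$.

Take $\gamma\leq-v(\pi)$ such that $B_\gamma$ contains every $e_j$, and take a nonzero $\theta\in K^{p^r}$ with $v(\theta)\leq2p^r\gamma$. Put $\alpha_{s_i}=\theta^{3^i}$. For $\sigma\in2^{<n}$, define
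\[
y_\sigma=\frac{\pi}{\alpha_\sigma},\qquad a_\sigma=\alpha_*+\sum_{\tau0\tri\sigma}\alpha_\tau,\qquad c_\sigma=e_{l(\sigma)} .
\]
If $\tau$ precedes or equals $\sigma$, then $v(\alpha_\tau)\geq v(\alpha_\sigma)$. For such $\tau$ we therefore have
\begin{equation}\label{eq:small}
y_\sigma\CO\subseteq y_\tau\CO\qquad\text{and}\qquad \alpha_\tau y_\sigma\CO\subseteq\fm .
\end{equation}

(i) Let $\sigma\lhd\sigma'$. Then $a_{\sigma'}-a_\sigma$ is a sum of terms $\alpha_\tau$ with $\sigma\tri\tau$, and each such $\tau$ precedes or equals $\sigma$. A common solution $x$ lies in $y_\sigma\CO$, so \eqref{eq:small} gives $c_\sigma\approx a_\sigma x\approx a_{\sigma'}x\approx c_{\sigma'}$. This is impossible because $l(\sigma)\neq l(\sigma')$.

(ii) We may assume $X\neq\emptyset$. Let $\rho=s_k$ be the $\lex$-greatest element of $X$. Every other element $\sigma$ of $X$ precedes $\rho$. The node $\hat\sigma=\sigma\wedge\rho$ satisfies $\hat\sigma0\tri\sigma$ and $\hat\sigma1\tri\rho$, so it comes after $\rho$. Since $X$ is a right-comb, the map $\sigma\mapsto\hat\sigma$ is injective on $X\setminus\{\rho\}$. Put
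\[
d_*=c_\rho,\qquad d_{\hat\sigma}=c_\sigma-c_\rho\quad(\sigma\in X\setminus\{\rho\}),
\]
and put $d_\tau=0$ for all other $\tau\in2^{<n}$. All these elements lie in $B_\gamma$.

We apply Lemma \ref{lem:interpolation} to the elements $\alpha_{s_i}/\alpha_\rho=\theta^{3^i-3^k}$ and $d_{s_i}$ for $k<i\leq r$. Assumption (a) holds because $3^{i+1}-3^k>2(3^i-3^k)>0$. Assumption (b) holds because these powers of $\theta$ have value at most $v(\theta)\leq2p^r\gamma$. The solution $x'$ satisfies $2v(x')\geq-v(\theta)\geq4v(\pi)$, so $x'\in\pi^2\CO$.

Put $x=x'/\alpha_\rho$. By \eqref{eq:small}, for every $\sigma\in X$,
\[
x\in\pi y_\rho\CO\subseteq\pi y_\sigma\CO\subseteq y_\sigma U .
\]
Moreover $\alpha_{s_i}x\approx d_{s_i}$ for all $i$. For $i>k$ this is the choice of $x'$, and for $i\leq k$ it follows from \eqref{eq:small} and $d_{s_i}=0$. Hence
\[
a_\sigma x\approx c_\rho+\sum_{\tau0\tri\sigma}d_\tau\qquad(\sigma\in X).
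\]
If $d_\tau\neq0$, then $\tau1\tri\rho$. So for $\sigma=\rho$ the sum vanishes, and for $\sigma\neq\rho$ only $\tau=\sigma\wedge\rho$ contributes. In both cases $a_\sigma x\approx c_\sigma$.
\end{proof}

\subsection{Changing the language and the field}\label{subsec:transfer}

For henselian fields we can remove the valuation from the formula. The set $U$ below is the definable neighborhood of $0$ used by Prestel and Ziegler \cite{PZ}, for an Artin--Schreier polynomial.

\begin{lemma}\label{lem:pure}
Let $v$ be a nontrivial henselian valuation on a field $K$ of characteristic $p$, and suppose $\wp(K)\neq K$. Then there are a nonzero $\pi\in\fm$ and a set $U$, definable with parameters in the ring language, such that $\pi\CO\subseteq U\subseteq\CO$.
\end{lemma}

\begin{proof}
Take $c\notin\wp(K)$ and let
\[
U=\Big\{\frac1{\wp(z)-c}+\frac1c:z\in K\Big\}.
\]
Since $\fm\subseteq\wp(K)$, we have $v(\wp(z)-c)\leq0$ for all $z$, and in particular $v(c)\leq0$. Thus $U\subseteq\CO$. Now suppose $v(u)>-2v(c)$. Then $uc\in\fm$, so $\mu=uc^2/(uc-1)$ belongs to $\fm\subseteq\wp(K)$. As $1/(\mu-c)=u-1/c$, we get $u\in U$. So any nonzero $\pi$ with $v(\pi)>-2v(c)$ works.
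\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $U=\CO$. Part (i) follows from Theorem \ref{thm:cograph} and Remark \ref{rmk:cographATP}. Part (ii), with $k=2$, follows from Theorem \ref{thm:comb} and compactness.

Suppose that $v$ is henselian. Then $W=\wp(K)$, and $W\neq K$ under either hypothesis; for (i), use Lemma \ref{lem:far}. With $U$ as in Lemma \ref{lem:pure}, the relation $\varphi$ is definable in the ring language, and the same two theorems apply. Finally, $\BF_p((t))$ is henselian, and its subfield $\BF_p((t^p))$ of $p$-th powers is closed and proper.
\end{proof}

Our configurations also lift along coarsenings, even along those which are not definable. Boissonneau \cite{Boi} used such a lifting for IP$_n$ and TP$_2$ in henselian fields.

\begin{prop}\label{prop:lift}
Let $(K,v)$ be a valued field of any characteristic, and let $w$ be a proper coarsening of $v$ whose residue field $L=Kw$ has characteristic $p>0$. Let $\bar v$ be the valuation induced by $v$ on $L$, with maximal ideal $\bar\fm$.
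\begin{enumerate}
\item[(i)] If $L^p$ is not dense in $(L,\bar v)$, then $(K,v)$ has ATP.
\item[(ii)] If $L/(\wp(L)+\bar\fm)$ is infinite, then $(K,v)$ has CTP.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\CO_w$ be the valuation ring of $w$, and write $a\mapsto\bar a$ for its residue map. The preimages of the valuation ring of $\bar v$ and of $\bar\fm$ are $\CO$ and $\fm$. Let $b\in\CO_w$. If $z^p-z-b\in\fm$, then $z$ is integral over $\CO_w$, and so $z\in\CO_w$. Therefore
\begin{equation}\label{eq:lift}
\exists z\in K\ (z^p-z-b\in\fm)\iff\bar b\in\wp(L)+\bar\fm .
\end{equation}
Consider the formula
\[
\psi(x;y,a,c):\qquad v(x)\geq v(y)\ \wedge\ \exists z\ v(z^p-z-ax+c)>0 .
\]
In $(L,\bar v)$ it defines the relation $\varphi$ with $U$ the valuation ring. Let $a,c\in\CO_w$ and $y\in\CO_w^\times$. By \eqref{eq:lift}, an element $x\in K$ satisfies $\psi(x;y,a,c)$ if and only if $x\in\CO_w$ and $(L,\bar v)\models\psi(\bar x;\bar y,\bar a,\bar c)$.

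The valuation $\bar v$ is nontrivial because $w$ is a proper coarsening. So Theorems \ref{thm:cograph} and \ref{thm:comb} give finite configurations in $L$, and in each of them the $y$-parameters are nonzero. Any lifts of the parameters form the same configuration in $K$. We conclude by compactness.
\end{proof}

\section{Examples}\label{sec:ex}

We draw consequences for three kinds of structures:
\begin{itemize}
\item fields of positive characteristic (Corollaries \ref{cor:charp} and \ref{cor:laurent}),
\item valued fields of mixed characteristic (Corollary \ref{cor:mixed} and Theorem \ref{thm:perfectoid}),
\item tame and perfectoid fields with CTP (Examples \ref{ex:tame} and \ref{ex:perfectoid}).
\end{itemize}

\subsection{Fields of positive characteristic}

The first item below extends Kuhlmann's theorem from NTP$_2$ to NATP. The second extends the theorem of Chernikov, Kaplan and Simon from NTP$_2$ to NCTP, for henselian fields.

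\begin{cor}\label{cor:charp}
Let $(K,v)$ be a nontrivially valued field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] Suppose that $(K,v)$ is NATP, or that $v$ is henselian and the field $K$ is NATP. Then $K$ is dense in its perfect hull, $\Gamma$ is $p$-divisible, and $Kv$ is perfect.
\item[(ii)] Suppose that $v$ is henselian and the field $K$ is NCTP. Then $K$ has only finitely many Artin--Schreier extensions.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Theorem \ref{thm:main}, $K^p$ is dense in $K$. The Frobenius map is a homeomorphism of the perfect hull. So $K^{1/p^n}$ is dense in $K^{1/p^{n+1}}$ for every $n$, and $K$ is dense in the union of these fields. For each $a\neq0$ there is $z$ with $v(a-z^p)>v(a)$. This gives $v(a)=pv(z)$, and when $v(a)=0$ it shows that the residue of $a$ is a $p$-th power.

(ii) Combine Theorem \ref{thm:main} with Fact \ref{fact:AS}.
\end{proof}

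\begin{cor}\label{cor:laurent}
For a field $k$, the valued field $k((t))$ is NATP if and only if $k$ has characteristic $0$ and is NATP. If $k$ has positive characteristic, then $k((t))$ has ATP in the ring language.
\end{cor}

\begin{proof}
In characteristic $0$ this is the transfer theorem of \cite[Subsection 4.3]{AKL} quoted in the introduction. In characteristic $p$, the valuation is henselian and its value group $\BZ$ is not $p$-divisible, so Corollary \ref{cor:charp}(i) applies.
\end{proof}

Local fields of characteristic $0$ are NIP. Thus a local field is NATP exactly when its characteristic is $0$.

\subsection{Valued fields of mixed characteristic}

\begin{cor}\label{cor:mixed}
Let $(K,v)$ be an NATP valued field of characteristic $0$ and residue characteristic $p$, and let $\Delta$ be the largest convex subgroup of $\Gamma$ not containing $v(p)$. Then $\Delta$ is $p$-divisible. If the interval $[0,v(p)]$ is infinite, then $Kv$ is perfect.
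\end{cor}

\begin{proof}
Suppose $\Delta\neq0$, and let $w$ be the coarsening with value group $\Gamma/\Delta$. Its residue field $L$ has characteristic $p$, and $(L,\bar v)$ has value group $\Delta$ and residue field $Kv$. By Proposition \ref{prop:lift}, $L^p$ is dense in $L$. As in Corollary \ref{cor:charp}, $\Delta$ is $p$-divisible and $Kv$ is perfect.

If $[0,v(p)]$ is infinite, then for every $n$ there is $\gamma>0$ with $n\gamma<v(p)$. So $\Delta\neq0$ in an $\aleph_1$-saturated elementary extension. The residue field of that extension is perfect, and hence so is $Kv$.
\end{proof}

For instance, a nonprincipal ultraproduct of the NIP valued fields $\BQ_p(p^{1/n})$, $n\geq1$, has ATP, because its group $\Delta$ has a least positive element.

A complete rank one valued field of residue characteristic $p$ is {\it perfectoid} if its valuation is not discrete and the Frobenius map is surjective on $\CO/p\CO$ \cite{Sch}.

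\begin{thm}\label{thm:perfectoid}
Let $(K,v)$ be an NATP valued field of rank one and residue characteristic $p>0$. Then either $K$ has characteristic $0$ and $v$ is discrete, or the completion of $K$ is perfectoid.
\end{thm}

\begin{proof}
Suppose first that $K$ has characteristic $p$. Then $K^p$ is dense in $K$ and $\Gamma$ is $p$-divisible. In the completion, the $p$-th powers form a subfield which is both closed and dense. So the completion is perfect, and hence perfectoid.

Now suppose that $K$ has characteristic $0$ and that $\Gamma$ is a dense subgroup of $\mathbb{R}$. We claim that there is $n\geq1$ such that
\begin{equation}\label{eq:approx}
\forall b\in\CO\ \exists z\in\CO\quad v(b-z^p)\geq v(p)/n .
\end{equation}
If not, choose for each $n$ a counterexample $b_n$, and choose $\delta_n\in\Gamma$ with $v(p)/n\leq\delta_n\leq2v(p)/n$. Let $b$ and $\delta$ be the classes of these sequences in a nonprincipal ultrapower $(K^*,v)$. Then $0<k\delta<v(p)$ for all $k\geq1$. Also $v(b-z^p)<\delta$ for all $z\in K^*$: for $v(z)\geq0$ this follows from {\L}o\'s's theorem, and for $v(z)<0$ the value is negative.

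Let $w$ be the coarsening given by the convex subgroup generated by $\delta$. It is proper, and its residue field $L$ has characteristic $p$. The residue $\bar b$ satisfies $\bar v(\bar b-\bar z^p)<\delta$ for all $\bar z\in L$. So $L^p$ is not dense in $L$, and Proposition \ref{prop:lift} gives ATP. This contradiction proves the claim.

Take a nonzero $\pi\in\fm$ with $pv(\pi)\leq v(p)/n$. By \eqref{eq:approx}, every element of $\CO$ has the form $z^p+\pi^pb'$ with $z,b'\in\CO$. Iterating, we can write any $b\in\CO$ as
\[
b=\sum_{i<k}\pi^{pi}z_i^p+\pi^{pk}b_k\qquad(z_i,b_k\in\CO).
\]
For large $k$ we have $\pi^{pk}\in p\CO$, and then $b\equiv(\sum_{i<k}\pi^iz_i)^p$ modulo $p\CO$. So the Frobenius map is surjective on $\CO/p\CO$. This ring is unchanged by completion.
\end{proof}

\subsection{Examples of CTP}

We first show that NCTP and NBTP need not pass from the residue field and value group to a tame field.

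\begin{exam}\label{ex:tame}
There is a tame valued field with CTP whose residue field is NSOP$_1$ and whose value group is $\BQ$.
\end{exam}

\begin{proof}
Every projective profinite group is the absolute Galois group of a perfect PAC field of characteristic $p$ \cite[Section 23.1]{FJ}. Let $k$ be such a field for the free profinite group of rank $\aleph_0$. Then $k$ is a Frobenius field, and so it is NSOP$_1$ by \cite[Section 9]{KR}. It has infinitely many Galois extensions of degree $p$, so $k/\wp(k)$ is infinite.

The Hahn field $K=k((t^{\BQ}))$ is maximal, with divisible value group and perfect residue field, so it is tame. If $z\in K$ and $\wp(z)\in k+\fm$, then $z\in\CO$. Taking residues, we see that $k/\wp(k)$ embeds into $K/W$. By Theorem \ref{thm:main}, $K$ has CTP, even in the ring language.
\end{proof}

Theorem \ref{thm:perfectoid} does not exclude perfectoid fields, but many of the familiar ones fail to be NCTP.

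\begin{prop}\label{prop:perfectoidCTP}
Let $(K,v)$ have residue characteristic $p>0$. Suppose that there are a nonzero $\varpi\in\fm$ with $p\in\varpi\CO$ and a perfect field $k$ such that
\[
\CO/\varpi\CO\cong k[t^{1/p^\infty}]/(t).
\]
Then $(K,v)$ has CTP.
\end{prop}

\begin{proof}
For $s\geq1$, let $\tau_s\in\CO$ be a lift of $t^{1/p^s}$. Then $0<(p^s-1)v(\tau_s)<v(\varpi)$. Let $j\neq j'$ be positive integers prime to $p$, let $N=\max(j,j')$, and suppose $p^s>pN$. We claim that
\begin{equation}\label{eq:distinct}
z^p-z-\tau_s^{-j}+\tau_s^{-j'}\notin\fm\qquad\text{for all }z\in K .
\end{equation}
Suppose that $z$ is a counterexample. Then $v(z)\geq-Nv(\tau_s)$, so $y=\tau_s^Nz$ lies in $\CO$, and
\[
y^p-\tau_s^{(p-1)N}y-\tau_s^{pN-j}+\tau_s^{pN-j'}\in\tau_s^{pN}\fm .
\]
Reduce modulo $\varpi$. Put $q=t^{1/p^s}$, and represent the image of $y$ by a polynomial $Y\in k[q^{1/p^\infty}]$. Since $t=q^{p^s}$ and $p^s>pN$, all exponents of $q$ in
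\[
Y^p-q^{(p-1)N}Y-q^{pN-j}+q^{pN-j'}
\]
exceed $pN$. So for $f=q^{-N}Y$, the Laurent polynomial $f^p-f-q^{-j}+q^{-j'}$ has only positive exponents.

On Laurent polynomials with exponents in $\BZ[1/p]$, define
\[
\Lambda\Big(\sum_ea_eq^e\Big)=\sum_{i\in\BZ}(a_{-jp^i})^{p^{-i}} .
\]
This map is additive and satisfies $\Lambda(f^p)=\Lambda(f)$. It vanishes on $q^{-j'}$ and on all terms with positive exponent, while $\Lambda(q^{-j})=1$. This contradiction proves \eqref{eq:distinct}.

Let $\tau$ be the class of $(\tau_s)_s$ in a nonprincipal ultrapower, and let $w$ be the coarsening given by the convex subgroup generated by $v(\tau)$. It is proper. Since $nv(\tau)<v(\varpi)$ for all $n$, its residue field $L$ has characteristic $p$. By \eqref{eq:distinct} and \eqref{eq:lift}, the residues of the elements $\tau^{-j}$, for $j>0$ prime to $p$, are pairwise distinct modulo $\wp(L)+\bar\fm$. Now apply Proposition \ref{prop:lift}(ii).
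\end{proof}

\begin{exam}\label{ex:perfectoid}
The following valued fields and their completions satisfy the hypothesis of Proposition \ref{prop:perfectoidCTP}, and so have CTP.
\begin{enumerate}
\item[(i)] The perfect hull of $\BF_p((t))$, with $\varpi=t$ and $k=\BF_p$.
\item[(ii)] $\BQ_p(p^{1/p^\infty})$, with $\varpi=p$ and $k=\BF_p$.
\item[(iii)] $\BQ_p(\zeta_{p^\infty})$ and $\BQ_p^{\rm ab}$, with $\varpi=\zeta_p-1$ and with $k=\BF_p$ and $k=\BF_p^{\rm alg}$ respectively. Here $t^{1/p^s}$ corresponds to $\zeta_{p^{s+1}}-1$.
\end{enumerate}
\end{exam}

Two questions remain beyond our constructions. The first asks whether Corollary \ref{cor:charp}(ii) holds for NATP. The second concerns the property PM$^{(2)}$ of Bailetti \cite{Bai}, which is stronger than the conclusion of Theorem \ref{thm:cograph}.

\begin{question}
Does every field of characteristic $p$ with a nontrivial henselian valuation and infinitely many Artin--Schreier extensions have ATP? In particular, does the field of Example \ref{ex:tame} have ATP?
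\end{question}

\begin{question}
Is there a formula which realizes every finite graph in $\BF_p((t))$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} J. Ahn and J. Kim, {\it SOP$_1$, SOP$_2$, and antichain tree property}, Ann. Pure Appl. Logic 175 (2024).

\bibitem{AKL} J. Ahn, J. Kim and J. Lee, {\it On the antichain tree property}, J. Math. Log. 23 (2023).

\bibitem{AB} S. Anscombe and B. Boissonneau, {\it Elimination results for tame fields with finite residue fields}, arXiv:2604.26129.

\bibitem{Bai} M. Bailetti, {\it A walk on the wild side: notions of maximality in first-order theories}, preprint, 2024.

\bibitem{Boi} B. Boissonneau, {\it Artin--Schreier extensions and combinatorial complexity in henselian valued fields}, J. Symb. Log. 89 (2024).

\bibitem{CKS} A. Chernikov, I. Kaplan and P. Simon, {\it Groups and fields with NTP$_2$}, Proc. Amer. Math. Soc. 143 (2015).

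\bibitem{FJ} M. Fried and M. Jarden, {\it Field Arithmetic}, third edition, Springer, 2008.

\bibitem{Han1} J. E. Hanson, {\it Bi-invariant types, reliably invariant types, and the comb tree property}, arXiv:2306.08239.

\bibitem{Han2} J. E. Hanson, {\it A combinatorial characterization of Kim's lemma for pairs of bi-invariant types}, arXiv:2507.21366.

\bibitem{KR} I. Kaplan and N. Ramsey, {\it On Kim-independence}, J. Eur. Math. Soc. 22 (2020).

\bibitem{KSW} I. Kaplan, T. Scanlon and F. O. Wagner, {\it Artin--Schreier extensions in NIP and simple fields}, Israel J. Math. 185 (2011).

\bibitem{KrR} A. Kruckman and N. Ramsey, {\it A new Kim's lemma}, arXiv:2309.02718.

\bibitem{Kuh} F.-V. Kuhlmann, {\it Valued fields with finitely many defect extensions of prime degree}, J. Algebra Appl. 21 (2022).

\bibitem{Mut} S. Mutchnik, {\it On NSOP$_2$ theories}, arXiv:2206.08512.

\bibitem{PZ} A. Prestel and M. Ziegler, {\it Model theoretic methods in the theory of topological fields}, J. Reine Angew. Math. 299/300 (1978).

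\bibitem{Sch} P. Scholze, {\it Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 116 (2012).

\end{thebibliography}

\end{document}
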